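\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\head}[1]{\vskip.1in\noindent{\bf #1}}

\numberwithin{equation}{section}

\begin{document}

\title{Confluence of singular fibers in elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every germ of an elliptic fibration, we determine all the
collections of Kodaira fibers into which its singular fiber splits
under deformation. This settles the existence question in the
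confluence problem raised by Naruki. For a nonmultiple fiber, a
splitting exists if and only if Naruki's conditions on Euler numbers
and monodromy hold, together with two inequalities on the Weierstrass
coefficients. There is exactly one exception: $II^*$ does not split
into $IV+IV+I_2$. We then make the answer explicit, and finally we
treat multiple fibers.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to D$ be a relatively minimal elliptic fibration over a
disk, whose only singular fiber $F$ lies over the origin. We allow
$D$ to be shrunk, and call $f$ a {\em germ}. A {\em deformation} of
$f$ is a proper holomorphic map $\Phi:\mathcal X\to D\times D'$ from
a smooth threefold such that the induced map to the disk $D'$ is a
submersion, each slice $f_s:X_s\to D$ is a relatively minimal
elliptic fibration, and $f_0=f$. Let $\cC=F_1+\dots+F_k$ be an
unordered list of Kodaira types \cite{Ko1}. We say that $f$ {\em
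splits into $\cC$} if it has a deformation such that, for all small
$s\neq0$, the singular fibers of $f_s$ have exactly these types. As
$s\to0$ we see a {\em confluence} of $F_1,\dots,F_k$ to $F$.

Moishezon \cite{Mo} proved that every germ splits into nodal fibers
and multiples of smooth curves. Naruki \cite{Na} raised the problem
of which confluences occur in general. He studied the two evident
necessary conditions: the Euler numbers must add up, and the
monodromy of $F$ must factor accordingly. The goal of this paper is
to decide, for every $f$ and $\cC$, whether $f$ splits into $\cC$.

Suppose first that $F$ is not multiple. Then $f$ has a minimal
Weierstrass equation $y^2=x^3+A(t)x+B(t)$. We put
$$\alpha=\ord_0A,\qquad \beta=\ord_0B,$$
where the value $\infty$ is allowed. The type of $F$ does not always
determine $\alpha$ and $\beta$. Table~\ref{table} lists their least
possible values $a(F)$ and $b(F)$, along with the Euler number $e(F)$
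and the monodromy $M(F)\in SL(2,\Z)$. Our main theorem is the
following:

\begin{thm}\label{main}
Suppose $F$ is not multiple. Then $f$ splits into
$\cC=F_1+\dots+F_k$ if and only if no $F_i$ is multiple and the
following hold:
\begin{enumerate}
\item $\sum e(F_i)=e(F)$, and $M(F)$ is a product of conjugates of
$M(F_1),\dots,M(F_k)$.
\item $\sum a(F_i)\le\alpha$ and $\sum b(F_i)\le\beta$.
\item $(F,\cC)\neq(II^*,\ IV+IV+I_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Proposition~\ref{necessary} and Theorem~\ref{sufficient}.
\end{proof}

Condition (1) is Naruki's. If all the $F_i$ are of type $I_n$, then
(2) and (3) are automatic, so (1) is sufficient for any number of
fibers and any germ. In general it is not sufficient, and the answer
depends on the germ and not only on the type of $F$. Examples are
given in Section~\ref{examples}.

The conditions can be made explicit. A {\em refinement} of a list is
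obtained by replacing some of its members $I_r$, possibly none, by
sums $I_{r_1}+\dots+I_{r_j}$ with $r_1+\dots+r_j=r$.

\begin{thm}\label{star}
A germ of type $I_n^*$, $n\ge1$, splits into $\cC$ if and only if
either $\cC=I^*_{n_0}+I_{n_1}+\dots+I_{n_j}$ with
$n_0+\dots+n_j=n$, or $\cC$ is a refinement of one of the following
ten lists:
$$\begin{array}{lll}
I_{n+4}+I_1+I_1,\quad & I_{n+1}+I_4+I_1,\quad & I_{n+2}+I_2+I_2,\\
II+I_{n+3}+I_1, & II+I_{n+1}+I_3, & II+II+I_{n+2},\\
III+I_{n+2}+I_1,\quad & III+I_{n+1}+I_2,\quad & II+III+I_{n+1},\\
IV+I_{n+1}+I_1. & &
\end{array}$$
\end{thm}

For fibers with monodromy of finite order, Corollary~\ref{finite}
reads off the answer from Persson's list \cite{Pe} of configurations
on rational elliptic surfaces. The remaining types are treated in
Section~\ref{multiple}, where we prove:

\begin{thm}\label{mult}
A germ of type ${}_mI_n$, $m\ge1$, splits into $\cC$ if and only if
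$\cC={}_mI_{n_0}+I_{n_1}+\dots+I_{n_j}$ with $n_0\ge0$ and
$n_0+\dots+n_j=n$. (A term ${}_1I_0$ is omitted.)
\end{thm}

Naruki \cite{Na} classified the solutions of (1), up to the action of
the braid group, for three fibers of type $I_n$. Cadavid and V\'elez
\cite{CV} solved a weaker form of the confluence problem, in which
one may pass through a chain of families, splitting fibers as well as
merging them. Confluences to fibers of small Euler number were
studied by Wintraecken \cite{Wi}. Okuda \cite{Ok} studied the fibers
which appear in Takamura's barking families and excluded a number of
splittings. The classical adjacency theory of rational double points
describes the singularities of the deformed Weierstrass surface, but
does not distinguish $II$ from $I_1$, $III$ from $I_2$, or $IV$ from
$I_3$.

The corresponding global problem for rational elliptic surfaces was
solved by Persson \cite{Pe} and Miranda \cite{Mi}. We follow Miranda
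in constructing fibrations from the ramification of their
$J$-functions, and (2) is a local form of his inequalities. The
diagrams in Section~\ref{diagrams} are pictures over a free product,
as used by Howie \cite{Ho}. The gluing in Section~\ref{gluing} is an
analytic version of smoothing a node of an admissible cover
\cite{HM}.

\section{Monodromy and the $J$-function}

In this section we prove that the conditions of Theorem~\ref{main}
are necessary. We then show how a factorization of the monodromy
produces a rational function.

\subsection{Preliminaries}

We refer to \cite{BHPV,SS} for the facts in this subsection. Let
$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
V=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\quad
U=VT,\quad S=TU.$$
Then $TVT=VTV$ and $U^3=S^2=-1$. Denote the images of $U,S,T$ in
$PSL(2,\Z)$ by $\gamma_0,\gamma_1,\gamma_\infty$. We have
$$PSL(2,\Z)=\langle\gamma_0\rangle*\langle\gamma_1\rangle
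\cong\Z/3*\Z/2,\qquad \gamma_\infty=\gamma_1^{-1}\gamma_0^{-1}.$$
Put $p_0=3$, $p_1=2$, and $p_\infty=0$. Thus congruence modulo
$p_\infty$ means equality.

A Weierstrass equation has discriminant $\Delta=4A^3+27B^2$ and
$J$-function $J=4A^3/\Delta$. If the equation is minimal, then the
order of $\Delta$ at a point is the Euler number of the fiber, and
the orders of $A,B,\Delta$ determine its type. Each type $G\neq
I_0^*$ determines the value $v(G)$ of $J$. The {\em weight} $w(G)$ is
the multiplicity with which $J$ takes this value when $A$ and $B$
have orders exactly $a(G)$ and $b(G)$.

\begin{table}[ht]
$$\begin{array}{c|ccccccccc}
 & I_n & II & III & IV & I_0^* & I_n^* & IV^* & III^* & II^*\\ \hline
e & n&2&3&4&6&n+6&8&9&10\\
a & 0&1&1&2&2&2&3&3&4\\
b & 0&1&2&2&3&3&4&5&5\\
M & T^n&U&S&U^2&-1&-T^n&U^4&S^3&U^5\\
v & \infty&0&1&0& &\infty&0&1&0\\
w & n&1&1&2& &n&1&1&2
\end{array}$$
\caption{The nonmultiple Kodaira types. Here $n\ge1$.}\label{table}
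\end{table}

The image of $M(G)$ in $PSL(2,\Z)$ is $\gamma_{v(G)}^{w(G)}$. Given
$\cC$, let $W_v$ be the sum of the weights of those $F_i$ with
$v(F_i)=v$. Checking each column of the table gives
\begin{equation}\label{euler}
\sum e(F_i)=W_\infty+3\sum a(F_i)-W_0=W_\infty+2\sum b(F_i)-W_1.
\end{equation}

\subsection{The necessary conditions}

\begin{prop}\label{necessary}
If $F$ is not multiple and $f$ splits into $\cC$, then no $F_i$ is
multiple and (1), (2), (3) hold.
\end{prop}

\begin{proof}
The map $\Phi$ is a submersion at a general point of a component of
$F$ of multiplicity one. Hence it has a section over a smaller
bidisk, and no $F_i$ is multiple. Since $\Phi$ is flat and
$h^1(\mathcal O)=1$ on every fiber, the direct image of the relative
dualizing sheaf is a line bundle, compatibly with restriction to
slices. Choose a generator. The Weierstrass coefficients
$A_s(t),B_s(t)$ of the smooth fibers with respect to this generator
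are holomorphic away from the critical values. On each slice they
extend to the coefficients of a minimal equation. By Cauchy's formula
in $t$, they are holomorphic in $(t,s)$.

Hurwitz's theorem on zeros, applied to $\Delta_s$, $A_s$, and $B_s$,
gives the first part of (1) and the inequalities (2). The monodromy
along a fixed circle does not depend on $s$, which gives the second
part of (1).

Suppose now that $F=II^*$ and $\cC=IV+IV+I_2$. Then $\beta=5$. Let
$t_1,t_2$ be the positions of the fibers $IV$, and put
$q=(t-t_1)(t-t_2)$. Dropping $s$ from the notation, we can write
$$A=q^2A_1,\qquad B=q^2(t-c)B_1,$$
where $B_1$ has no zeros. Then
$$\Delta=27q^4B_1^2\left((t-c)^2+g\right),\qquad
g=q^2A_1^3u,\qquad u=\frac{4}{27B_1^2}.$$
At the position $t_0$ of the fiber $I_2$, the function $B$ does not
vanish and $\Delta$ has a double zero. Thus $t_0\neq c$,
$g(t_0)=-(t_0-c)^2$, and $g'(t_0)=-2(t_0-c)$. It follows that the
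holomorphic function
$$\frac{(g')^2}{g}=\frac{A_1}{u}
\left(2q'A_1u+3qA_1'u+qA_1u'\right)^2$$
takes the value $-4$ at $t_0$. As $s\to0$, we have $q\to t^2$ and
$t_0\to0$. The functions $A_1$, $u$, and $1/u$ converge uniformly
near the origin, by the maximum principle. Hence the value of the
right-hand side at $t_0$ tends to $0$, a contradiction.
\end{proof}

\subsection{From factorizations to rational functions}\label{diagrams}

In the next proposition the points $x_i$ need not be distinct.

\begin{prop}\label{rational}
Suppose $g_0g_1\cdots g_k=1$ in $PSL(2,\Z)$, where $g_i$ is conjugate
to $\gamma_{v_i}^{w_i}$, with $v_i\in\{0,1,\infty\}$ and $w_i\in\Z$.
Suppose that the $w_i$ with $v_i=\infty$ are nonzero, that at most
one of them is negative, and that their sum $d$ is positive. Then
there are a rational function $J_1$ of degree $d$ and points $x_i\in
J_1^{-1}(v_i)$ such that
$$\mult_xJ_1\equiv\sum_{x_i=x}w_i\pmod{p_v}$$
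for all $v\in\{0,1,\infty\}$ and all $x\in J_1^{-1}(v)$.
\end{prop}

\begin{proof}
Join classifying spaces $K_0$ and $K_1$ of $\langle\gamma_0\rangle$
and $\langle\gamma_1\rangle$ by an edge with midpoint $y$. The
relation gives a map to this space from the sphere with $k+1$ open
disks removed. We may assume that the $i$th boundary circle maps into
$K_{v_i}$ if $v_i\neq\infty$, and that it spells the word
$(\gamma_1^{-1}\gamma_0^{-1})^{w_i}$ if $v_i=\infty$. Make the map
transverse to $y$. The preimage of $y$ is a union of disjoint arcs
and circles.

Call the disks with $v_i=\infty$ {\em vertices}, and let $\Gamma$ be
the union of the vertices, arcs, and circles. The components of
$S^2-\Gamma$ are {\em regions}. Each is colored $0$ or $1$ according
to the side of $y$ to which it maps, and the color changes across
every arc or circle. The boundary of a vertex of weight $w_i$ is cut
by the arcs into $2|w_i|$ {\em corners}. Label these $-1$ if $w_i>0$,
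and $+1$ if $w_i<0$. Regard each of the other disks as a marked point
with label $w_i$, lying in a region of color $v_i$. Since
$H_1(K_v;\Z)=\Z/p_v$, we have the following property:
\begin{itemize}
\item[($*$)] In each region of color $v$, the labels of the corners
and marked points add up to $0$ modulo $p_v$.
\end{itemize}
We now forget the map, and simplify this diagram by two moves which
preserve ($*$) and the total weight $d$ of the vertices.

\head{Move 1.} Suppose $\Gamma$ is disconnected. Then some region
borders two different components of $\Gamma$. Choose an embedded path
in this region from an arc or circle of one component to an arc or
circle of the other. Surger $\Gamma$ by reversing the color of a thin
band along the path. The region stays connected, since the path joins
two different components of its boundary, and it keeps its labels.
The regions at the two ends of the band are united. Hence ($*$) still
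holds. All the vertices have even valence, so no arc separates its
component of $\Gamma$. Thus the number of components of $\Gamma$
drops by one.

\head{Move 2.} Suppose an arc joins a vertex of weight $-n<0$ to a
vertex of weight $w>0$. Replace the two vertices and a thin
neighborhood of the arc by one disk. On each side of the arc, two
corners combine into a corner with label $0$. A corner with label $0$
can be removed: join the two arc ends which bound it, and push the
resulting curve off the disk. Its neighboring corners then combine,
their labels are added, and their regions are united. This preserves
($*$). Repeating the operation cancels corners labeled $+1$ against
corners labeled $-1$, and leaves a vertex of weight $w-n$. If $w=n$,
no arc meets the disk at the end, and we erase it.

\vskip.1in
Use Move 1 to make $\Gamma$ connected. If there is a negative vertex,
then there is also a positive one, since $d>0$. By connectedness,
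Move 2 applies. It lowers the number of vertices and leaves at most
one negative vertex. Continuing in this way, we reach a connected
diagram whose vertices are all positive.

Collapse each vertex to a point. We obtain a connected graph with $d$
edges, whose regions are disks. Send the vertices to $\infty$, and
send each open edge homeomorphically to the line
$\operatorname{Re}z=\frac12$, with the color $0$ on the side of
$z=0$. Extend over a region of color $v$ with $c$ corners by a
$c$-fold cover of the half-plane containing $v$, branched only over
$v$. The result is a branched cover $S^2\to\PP^1$ of degree $d$.
Pulling back the complex structure makes it a rational function
$J_1$. A vertex of weight $w$ is a pole of order $w$.

If $v_i\neq\infty$, let $x_i$ be the preimage of $v_i$ in the region
containing the $i$th marked point. If $v_i=\infty$, let $x_i$ be the
vertex which contains the $i$th disk. The indices belonging to an
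erased vertex have total weight zero, and we assign all of them to
any one pole. The congruences now follow from ($*$).
\end{proof}

\section{Construction of splittings}\label{construction}

In this section we prove the converse of Proposition~\ref{necessary}.

\begin{thm}\label{sufficient}
Suppose $F,F_1,\dots,F_k$ are not multiple and satisfy (1), (2), (3).
Then there are functions $A_s(t),B_s(t)$, holomorphic in $(t,s)$,
such that $(A_0,B_0)$ is a minimal Weierstrass pair for $f$ and, for
small $s\neq0$, the pair $(A_s,B_s)$ is minimal with singular fibers
$\cC$. Consequently $f$ splits into $\cC$.
\end{thm}

The last sentence follows from the rest by the theorem of Brieskorn
and Tjurina \cite{Br,Tj}: a flat family of surfaces with rational
double points has a simultaneous minimal resolution, after shrinking
the base and making a finite base change.

\subsection{Distributing the fibers}

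\begin{lemma}
It suffices to construct $A_s,B_s$ when $J$ is not constant.
\end{lemma}

\begin{proof}
If $J$ is constant, then $f$ is defined by $(0,t^\beta)$,
$(t^\alpha,0)$, or $(ct^2,c't^3)$ with $cc'\neq0$. Consider instead
$(t^N,t^\beta)$, $(t^\alpha,t^N)$, or $(ct^2,c't^3+t^4)$,
respectively, with $N$ large. The new germ has the same type and
nonconstant $J$, and it satisfies (1), (2), (3). Let $(A_s,B_s)$ be a
family for it, and put $e=e(F)$. For $q>3e$, the pair
$$\left(s^{-2e}A_{s^q}(s^6t),\ s^{-3e}B_{s^q}(s^6t)\right)$$
is holomorphic in $(t,s)$ and defines $f$ when $s=0$. For $s\neq0$
its singular fibers are among the $F_i$. All of the $F_i$ occur,
since the discriminant has $e$ zeros near the origin.
\end{proof}

From now on $J$ is not constant. Let $j_0=J(0)$, and let $m$ be the
multiplicity of $J$ at the origin. Put $m_v=m$ if $v=j_0$, and
$m_v=0$ otherwise. Define
$$d=W_\infty-m_\infty.$$
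Since $J=4A^3/\Delta$ and $1-J=27B^2/\Delta$, we have
$e(F)=m_\infty+3\alpha-m_0=m_\infty+2\beta-m_1$. Comparing with
Equation~\ref{euler}, we obtain
\begin{equation}\label{slack}
\begin{split}
d+m_0-W_0&=3\left(\alpha-\textstyle\sum a(F_i)\right)\ge0,\\
d+m_1-W_1&=2\left(\beta-\textstyle\sum b(F_i)\right)\ge0.
\end{split}
\end{equation}
At least one of $m_0,m_1$ is zero, so $d\ge0$.

Suppose we are given a rational function $J_1$ of degree $d>0$, a
point $x_0\in J_1^{-1}(j_0)$, and a point $x_i\in J_1^{-1}(v(F_i))$
for each $F_i\neq I_0^*$. We say that $F_i$ is {\em assigned} to
$x_i$. The {\em load} $L(x)$ of a point $x$ is the total weight of
the fibers assigned to it. Its {\em capacity} is
$$c(x)=\begin{cases}\mult_xJ_1+m&\text{if }x=x_0,\\
\mult_xJ_1&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{distribute}
If $d>0$, then these data can be chosen so that $c(x)-L(x)$ is a
nonnegative multiple of $p_v$ for all $v\in\{0,1,\infty\}$ and all
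$x\in J_1^{-1}(v)$.
\end{lemma}

\begin{proof}
If $j_0\in\{0,1,\infty\}$, then the image of $M(F)^{-1}$ in
$PSL(2,\Z)$ is $\gamma_{j_0}^{-m}$. Indeed, for $j_0=0$ we have
$M(F)=U^\beta$ and $m=3\alpha-2\beta$; for $j_0=1$ we have
$M(F)=S^\alpha$ and $m=2\beta-3\alpha$; and for $j_0=\infty$ we have
$M(F)=\pm T^m$. Apply Proposition~\ref{rational} to the factorization
in (1), with $g_0=\gamma_{j_0}^{-m}$ and with the fibers $I_0^*$
omitted. If $j_0\notin\{0,1,\infty\}$, then $F=I_0^*$; in this case
we omit $g_0$ and take any $x_0\in J_1^{-1}(j_0)$. Either way,
$$c(x)\equiv L(x)\pmod{p_v}\qquad\text{for all }x\in J_1^{-1}(v).$$
This settles $v=\infty$.

Let $v\in\{0,1\}$. The total capacity over $v$ is $d+m_v$, and the
total load is $W_v$. Suppose $L(x)>c(x)$ for some $x$. Then
$L(x)\ge c(x)+p_v$, and by Equation~\ref{slack} there is a point $x'$
over $v$ with $L(x')\le c(x')-p_v$. If some of the fibers at $x$ have
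total weight exactly $p_v$, we reassign them to $x'$. This preserves
the congruences and lowers the total excess $\sum_x\max(L(x)-c(x),0)$.

For $v=1$ such fibers always exist, since all the weights are $1$.
For $v=0$ the weights are $1$ or $2$, and $L(x)\ge4$. Hence they
exist unless all the fibers at $x$ have weight $2$.

In the remaining case $\cC$ contains at least two fibers of type $IV$
or $II^*$. By (2), $\alpha\ge4$ and $\beta\ge4$, so $F$ is $IV^*$ or
$II^*$. Since $d>0$, the Euler numbers force $F=II^*$, with $\cC$
equal to $IV+IV+I_2$ or $IV+IV+I_1+I_1$. The first list is excluded
by (3). For the second we start afresh with $J_1(z)=1/(1-z^2)$ and
$x_0=\infty$. Assign both fibers $IV$ to $x_0$, and one fiber $I_1$
to each pole. Then $c(x_0)-L(x_0)=2+m-4=3(\alpha-4)$, and the only
point over $1$ has capacity $2$ and load $0$.
\end{proof}

Define the {\em pattern} of a point $x$ over $v\in\{0,1,\infty\}$ to
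be the partition of $c(x)$ which consists of the weights of the
fibers assigned to $x$, followed by as many copies of $p_v$ as are
needed. If $j_0\notin\{0,1,\infty\}$, the pattern of $x_0$ consists
of $c(x_0)$ ones.

For each $x\neq x_0$ over $v\in\{0,1,\infty\}$, the map $J_1$
restricts to a $c(x)$-fold cover from a small disk about $x$ to a
small disk about $v$. Replace it by a branched cover of disks with
the same boundary map, whose multiplicities over $v$ form the pattern
of $x$. (Take a Blaschke product with these zero multiplicities, and
reparametrize its domain.) We obtain a new branched cover of the
sphere, and hence a rational function $J_2$ of degree $d$. Choose its
coordinate $z$ so that $x_0=\infty$, and put $l=\mult_\infty J_2$.
Thus $c(x_0)=l+m$.

\subsection{Deforming the $J$-function}\label{gluing}

We now insert a small copy of $J_2$ into $J$ at the origin. The
fibers assigned to $x_0$ will lie on the neck between the two.

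Choose a M\"obius transformation $\mu$ with $\mu(j_0)=0$. Choose
$\delta>0$ so that the set $\{0<|\mu|<\delta\}$ misses $0,1,\infty$.
After changing the coordinate $t$ and shrinking $D=\{|t|<r\}$, we may
assume that $\mu\circ J=t^m$ near $\overline D$, with $r^m<\delta$.

\begin{prop}\label{family}
For small $s\neq0$ there are meromorphic functions $J_s$ near
$\overline D$ and distinct points $t_1(s),\dots,t_\nu(s)\in D$ with
the following properties:
\begin{itemize}
\item[(i)] On $\partial D$, the function $J_s$ depends
holomorphically on $s$ and tends uniformly to $J$ as $s\to0$. The
$t_i(s)$ are holomorphic and tend to $0$.
\item[(ii)] For $i\le k$, the function $J_s$ takes the value $v(F_i)$
with multiplicity $w(F_i)$ at $t_i(s)$. If $F_i=I_0^*$, it takes a
value other than $0,1,\infty$ there.
\item[(iii)] The points $t_i(s)$ with $i>k$ are the remaining
preimages of $0,1,\infty$ in $\overline D$. They consist of
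$\alpha-\sum a(F_i)$ triple zeros of $J_s$ and $\beta-\sum b(F_i)$
double zeros of $J_s-1$.
\end{itemize}
\end{prop}

\begin{proof}
We construct $h_s=\mu\circ J_s$.

\head{Case 1.} Suppose $d=0$. By Equation~\ref{slack} and the
definition of $d$, we have $W_v=0$ for $v\neq j_0$. Moreover, if
$j_0\in\{0,1,\infty\}$, then $m-W_{j_0}$ is a nonnegative multiple of
$p_{j_0}$. Let $N$ be a monic polynomial of degree $m$ whose root
multiplicities are the weights of the $F_i$, followed by copies of
$p_{j_0}$. For other values of $j_0$, let $N$ have simple roots. Put
$h_s(t)=s^mN(t/s)$. Place each fiber $I_0^*$ at a point $sz_i$, where
the $z_i$ are distinct and are not roots of $N$. For small $s$ we
have $|h_s|<\delta$ on $\overline D$, and (i), (ii), (iii) follow,
with the counts given by Equation~\ref{slack}.

\head{Case 2.} Suppose $d>0$, and put $R=\mu\circ J_2$. After
rescaling $z$, we can write $R(z)=z^{-l}e^{g(z)}$ near infinity,
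where $g(\infty)=0$.

For $\rho>0$, let $\mathcal A$ be the Banach algebra of Laurent
series $\sum c_jz^j$ with finite norm $\sum|c_j|\rho^j$. Let $P_+$ be
the projection onto the subalgebra $\mathcal A_+$ of power series,
and put $P_-=1-P_+$. Fix $\rho$ so large that $g$ is holomorphic and
$|R|<\delta$ on $\{|z|\ge\rho/2\}$, and so that $\|zg'\|<1$. In
particular, all the finite points of $J_2^{-1}\{0,1,\infty\}$ lie in
$\{|z|<\rho/2\}$.

For small $\xi\in\mathcal A_+$, put $\varphi(z)=ze^{\xi(z)}$. On the
circle $|z|=\rho$ we have
$$R\circ\varphi=z^{-l}e^{G(\xi)},\qquad G(\xi)=-l\xi+g(ze^\xi).$$
The map $P_+G$ is holomorphic near $0\in\mathcal A_+$ and fixes $0$.
Its derivative there is $\xi\mapsto-l\xi+P_+(zg'\xi)$, which is
invertible because $\|zg'\|<1\le l$. Hence $P_+G$ has a local
holomorphic inverse.

Let $N$ be a monic polynomial of degree $l+m$, with $N(0)\neq0$,
whose root multiplicities form the pattern of $x_0$. Choose $\lambda$
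with $\lambda^l=N(0)$, and put
$$\varepsilon=\lambda s^{l+m},\qquad
\psi_s(z)=\frac{N(\lambda s^mz)}{N(0)}.$$
Since $\psi_0=1$, there is a holomorphic family $\xi_s$ with
$\xi_0=0$ and $P_+G(\xi_s)=\log\psi_s$. Put $\varphi_s=ze^{\xi_s}$
and $E_s=\exp P_-G(\xi_s)$. The function $E_s$ is holomorphic and
nowhere zero on $\{|z|>\rho\}$, with $E_s(\infty)=1$. Define
$$h_s(t)=\begin{cases}
R(\varphi_s(t/\varepsilon))&\text{if }|t|\le\rho|\varepsilon|,\\[2pt]
t^{-l}\,s^{l(l+m)}N(t/s^l)\,E_s(t/\varepsilon)
&\text{if }|t|\ge\rho|\varepsilon|.
\end{cases}$$
We have $\varepsilon^l=N(0)s^{l(l+m)}$. Therefore, when
$t=\varepsilon z$ with $|z|=\rho$, both expressions equal
$z^{-l}\psi_s(z)E_s(z)$. By Morera's theorem, $h_s$ is meromorphic.
It tends to $t^m$ uniformly on $\partial D$.

Consider first the annulus $\rho|\varepsilon|\le|t|\le r$. There
$h_s$ is holomorphic, and for small $s$ it satisfies $|h_s|<\delta$
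on both boundary circles, hence throughout. Thus the only possible
preimages of $0,1,\infty$ under $J_s$ in the annulus are the zeros of
$h_s$. These are the points $s^l\zeta$, where $\zeta$ is a root of
$N$, and their multiplicities form the pattern of $x_0$. We place
each fiber $I_0^*$ at a point $s^lz_i$ of the annulus, where the
$z_i$ are distinct, nonzero, and not roots of $N$.

Next consider the inner disk. By Rouch\'e's theorem, $\varphi_s$
takes each value of modulus less than $\rho/2$ exactly once, with
multiplicity one, at a point which depends holomorphically on $s$.
Hence the preimages of $0,1,\infty$ in the inner disk correspond to
the finite points of $J_2^{-1}\{0,1,\infty\}$, with the same
multiplicities.

We have now realized all the patterns, which gives (i) and (ii). The
total multiplicity of $J_s$ over $v$ in $D$ is $d+m_v$, so
Equation~\ref{slack} gives the counts in (iii).
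\end{proof}

\subsection{Recovering the Weierstrass equation}\label{recover}

\begin{proof}[Proof of Theorem~\ref{sufficient}]
For $i\le k$, put $(a_i,b_i)=(a(F_i),b(F_i))$. For $i>k$, put
$(a_i,b_i)=(1,0)$ at a zero of $J_s$, and $(a_i,b_i)=(0,1)$ at a zero
of $J_s-1$. Define
$$P_s=\prod_i(t-t_i(s))^{a_i},\qquad Q_s=\prod_i(t-t_i(s))^{b_i},
\qquad\kappa_s=\frac{27J_s}{4(1-J_s)}\cdot\frac{Q_s^2}{P_s^3}.$$
By Table~\ref{table}, the order of $J_s/(1-J_s)$ at $t_i(s)$ is
$3a_i-2b_i$. Hence $\kappa_s$ is holomorphic and nowhere zero on
$\overline D$. Put
$$A_s=\kappa_sP_s,\qquad B_s=\kappa_sQ_s.$$
This pair is minimal, its $J$-function is $J_s$, and its singular
fibers are exactly $F_1,\dots,F_k$.

By (iii), $P_s\to t^\alpha$ and $Q_s\to t^\beta$ as $s\to0$. By (i)
and Cauchy's formula, $\kappa_s$ and $1/\kappa_s$ extend
holomorphically to $s=0$. The limit
$(A_0,B_0)=(\kappa_0t^\alpha,\kappa_0t^\beta)$ has the same
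$J$-function and the same orders as $(A,B)$. Thus $u_1=A/A_0$ and
$u_2=B/B_0$ are nowhere zero and satisfy $u_1^3=u_2^2$. If $\theta$
is a square root of $u_2/u_1$ on $D$, then
$(A,B)=(\theta^4A_0,\theta^6B_0)$. Therefore $(A_0,B_0)$ defines $f$.
\end{proof}

\section{Explicit lists}

\subsection{The fibers $I_n^*$}

\begin{proof}[Proof of Theorem~\ref{star}]
Here $\alpha=2$, $\beta=3$, and $m=n$. Suppose $f$ splits into $\cC$.
If $\cC$ contains a starred fiber, then (2) shows that it is some
$I^*_{n_0}$ and that the other fibers are of type $I_r$. Conversely,
every such list with the right Euler number satisfies (1) and (2).

Suppose $\cC$ has no starred fiber. By (2), its members which are not
of type $I_r$ form one of the lists in the first column below. In
each case $d>0$, and the function $J_2$ of
Section~\ref{construction} has the indicated multiplicities over $0$
and $1$.
$$\begin{array}{c|c|c|c|c}
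 & d & \text{over }0 & \text{over }1 & \text{over }\infty\text{, a refinement of}\\ \hline
\text{none} & 6 & (3,3) & (2,2,2) & (4,1,1)\text{ or }(2,2,2)\\
II & 4 & (3,1) & (2,2) & (3,1)\\
III & 3 & (3) & (2,1) & (2,1)\\
IV & 2 & (2) & (2) & (1,1)\\
II+II & 2 & (1,1) & (2) & (2)\\
II+III & 1 & (1) & (1) & (1)
\end{array}$$

We verify the last column. By the Riemann--Hurwitz formula, $J_2$ has
at least three poles in the first row and at least two in each of the
next three rows. When equality holds, $J_2$ is branched only over
$0,1,\infty$. It remains to exclude $(3,2,1)$ in the first row and
$(2,2)$ in the second. In the first case, $J_2^{-1}[0,1]$ would be a
connected planar graph with two trivalent vertices. Such a graph is a
theta or a dumbbell, and these give $(2,2,2)$ and $(4,1,1)$. In the
second case, a $3$-cycle in $S_4$ would be a product of two elements
of the Klein four-group.

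The finite poles of $J_2$ correspond to members $I_r$ of $\cC$, and
the indices of the remaining members $I_r$ add up to $l+n$. Hence the
indices in $\cC$ refine a partition in the last column with $n$ added
to one part. This gives the ten lists of the theorem.

Conversely, these lists satisfy (2). Put $V_j=T^jVT^{-j}$. The seven
entries of the last column are realized by the factorizations
\begin{align*}
-1&=V_2\cdot T^4\cdot V=T^2\cdot(VT^2V^{-1})\cdot V^2
=U\cdot V_1\cdot T^3=S\cdot V_1\cdot T^2\\
&=U^2\cdot V\cdot T=(TUT^{-1})\cdot T^2\cdot U=S\cdot T\cdot U.
\end{align*}
Since $-1$ is central, we may permute the factors cyclically and
conjugate so that any chosen parabolic factor comes last and equals
$T^r$. Multiplying by $T^n$ then gives (1). Both (1) and (2) pass to
refinements, so Theorem~\ref{main} applies.
\end{proof}

\subsection{Fibers with monodromy of finite order}

Suppose $F$ is not multiple and $j_0\neq\infty$. Let $\cZ$ be the set
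of singular types at which $J$ can take the value $j_0$. Thus
$\cZ=\{II,IV,I_0^*,IV^*,II^*\}$ if $j_0=0$, while
$\cZ=\{III,I_0^*,III^*\}$ if $j_0=1$, and $\cZ=\{I_0^*\}$ otherwise.
By {\em Persson's list} we mean the list of all configurations of
singular fibers on rational elliptic surfaces with a section. It is
tabulated in \cite{Pe,Mi}.

\begin{cor}\label{finite}
The germ $f$ splits into $\cC$ if and only if $\sum e(F_i)=e(F)$, the
inequalities (2) hold, and $\cC$ can be turned into an entry of
Persson's list by deleting some members which belong to $\cZ$
(possibly none) and then adding one member of $\cZ$.
\end{cor}

\begin{proof}
Suppose $f$ splits into $\cC$. The first lemma of
Section~\ref{construction} replaces a germ with constant $J$ by one
with the same $F$ and $j_0$, so we may assume that $J$ is not
constant. If $d=0$, then every $F_i$ lies in $\cZ$. Keep $F_1$, and
add the member of $\cZ$ with Euler number $12-e(F_1)$. This pair
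occurs on a rational surface with constant $J$.

If $d>0$, delete the fibers assigned to $x_0$. The formulas of
Section~\ref{recover}, applied to $J_2$ on $\C$, give a polynomial
Weierstrass pair whose singular fibers over $\C$ are the remaining
members of $\cC$. Their Euler numbers add up to a number between $1$
and $10$. The fiber at infinity is smooth or belongs to $\cZ$, and
the total Euler number is divisible by $12$. Hence the total is $12$,
the surface is rational, and the fiber at infinity belongs to $\cZ$.

For the converse, suppose $j_0\neq1$, so that $M(G)=U^{e(G)/2}$ for
all $G\in\cZ$. If $G$ is the added fiber, then the rational surface
expresses $M(G)^{-1}=U^{(12-e(G))/2}$ as a product of conjugates of
the monodromies of the fibers which were kept. Multiplying by the
monodromies of the deleted fibers gives (1). For $j_0=1$, use
$M(G)=S^{e(G)/3}$ instead.

Finally we check (3). The list $IV+IV+I_2$ would lead to
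$II+IV+IV+I_2$, to $I_0^*+IV+I_2$, or to $II^*+I_2$. In each case $J$
would have degree $2$. In the first it would have at least five
zeros, and in the other two it would be ramified over each of
$0,1,\infty$. Both are impossible.
\end{proof}

\subsection{Examples}\label{examples}

\head{Example:} {\em Naruki's condition is not sufficient.} The
identities $U^5=U^2\cdot S\cdot S$ and $-T^n=S\cdot S\cdot T^n$ show
that (1) holds for $(II^*,\ IV+III+III)$ and for
$(I_n^*,\ III+III+I_n)$, $n\ge1$. In both cases
$\sum b(F_i)=\beta+1$, so there is no such splitting.

\head{Example:} {\em The exception (3) is needed.} We have
$T(U^2\cdot U^2\cdot T^2)T^{-1}=U^5$. Hence $(II^*,\ IV+IV+I_2)$
satisfies both (1) and (2).

\head{Example:} {\em The germ matters.} A germ of type $IV^*$ splits
into $IV+IV$ if and only if $\alpha\ge4$. Every germ of type $II^*$
splits into $IV^*+I_2$, by the identity in the previous example. In
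view of (3), splitting is therefore not a transitive relation on
lists of Kodaira types.

\head{Example:} {\em The deletions in Corollary~\ref{finite} are
needed.} Since $U^4=U^2\cdot V_1\cdot T^3$, every germ of type $IV^*$
splits into $IV+I_3+I_1$. However, no rational elliptic surface has
the fibers $IV+IV+I_3+I_1$. Its $J$-function would have degree $4$
and be branched only over $0,1,\infty$, with multiplicities $(2,2)$,
$(2,2)$, and $(3,1)$. We excluded this above.

\subsection{A question}

Theorem~\ref{main} decides which lists of fibers occur. It does not
count the topologically distinct ways in which a given list occurs,
since Move 1 and the reassignments in Lemma~\ref{distribute} need not
preserve the factorization.

\begin{q}
Given $f$ and $\cC$ satisfying (1), (2), (3), which braid group
orbits of factorizations as in (1) arise from deformations of $f$?
\end{q}

\section{Multiple fibers}\label{multiple}

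In this section we prove Theorem~\ref{mult}. The letter $m$ now
denotes the multiplicity of $F={}_mI_n$.

\begin{proof}[Proof of Theorem~\ref{mult}]
Suppose $f$ splits into $\cC$. By Ehresmann's theorem, $X_s$ is
diffeomorphic to $X$ by a map which takes a smooth fiber to a smooth
fiber. The quotient of $\pi_1(X_s)$ by the image of the fundamental
group of a smooth fiber is the free product of the groups $\Z/m_i$,
where $m_i$ is the multiplicity of $F_i$. This quotient must be
$\Z/m$. Hence there is no multiple fiber if $m=1$, and exactly one,
of multiplicity $m$, if $m>1$.

It also follows that $H_1(X_s;\Q)$ is a quotient of the coinvariants
of the monodromy action on $\Q^2$. Since $H_1(X;\Q)=H_1(F;\Q)$ is
nonzero, every $M(F_i)$ has eigenvalue $1$. Thus every $F_i$ is a
fiber $I_r$ or a multiple of one. Comparing Euler numbers, we see
that $\cC$ has the stated form.

For the converse we may assume that $n\ge1$. Let $c_1,\dots,c_n$ be a
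list in which the integer $i$ occurs $n_i$ times, for $0\le i\le j$.
Let $\zeta$ be a primitive $m$th root of unity. For $(x,s)$ near the
origin, define linear functions $\ell_k$, $k\in\Z$, by
$$\ell_k(x,s)=x-c_ks\quad(1\le k\le n),\qquad
\ell_{k+n}(x,s)=\ell_k(\zeta x,s).$$
As in the construction of the Tate curve, glue the smooth threefolds
$$Y_k=\{(u_k,v_k,x,s)\mid u_kv_k=\ell_k(x,s)\}$$
by $v_ku_{k+1}=1$, and call the result $Y$. The maps $Y_{k+n}\to Y_k$
given by $(u,v,x,s)\mapsto(u,v,\zeta x,s)$ define an automorphism
$\tau$ of $Y$.

The quotient $Y/\langle\tau^m\rangle$ is a smooth model of the Tate
curve with parameter $\ell_1\cdots\ell_{mn}$. The residual action of
$\Z/m$ is free. This is clear where $x\neq0$, and over $x=0$ the map
$\tau$ is the Tate identification with parameter
$\ell_1\cdots\ell_n$. Hence $Y/\langle\tau\rangle$ is smooth, and the
map $(t,s)=(x^m,s)$ makes it a deformation of its slice $s=0$. For
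$s\neq0$, the fiber over $t=0$ has type ${}_mI_{n_0}$, the fiber over
$t=(is)^m$ has type $I_{n_i}$ for $1\le i\le j$, and the other fibers
are smooth.

The slice $s=0$ is the standard completion of the quotient of
$\{x\neq0\}\times\C^*$ by $(x,z)\mapsto(\zeta x,x^{-n}z)$. By
Kodaira's description of multiple fibers \cite{Ko2} (see also
\cite[V.10]{BHPV}), every germ of type ${}_mI_n$ is isomorphic to
this one for some $\zeta$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
{\em Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Br]{Br} E.~Brieskorn, {\em Singular elements of semi-simple
algebraic groups}, Actes du Congr\`es International des
Math\'ematiciens (Nice, 1970), Tome 2, 279--284.

\bibitem[CV]{CV} C.~A.~Cadavid and J.~D.~V\'elez, {\em Normal
factorization in $SL(2,\Z)$ and the confluence of singular fibers in
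elliptic fibrations}, arXiv:0802.0005.

\bibitem[HM]{HM} J.~Harris and D.~Mumford, {\em On the Kodaira
dimension of the moduli space of curves}, Invent. Math. {\bf 67}
(1982), 23--86.

\bibitem[Ho]{Ho} J.~Howie, {\em The quotient of a free product of
groups by a single high-powered relator. I. Pictures. Fifth and
higher powers}, Proc. London Math. Soc. {\bf 59} (1989), 507--540.

\bibitem[Ko1]{Ko1} K.~Kodaira, {\em On compact analytic surfaces II},
Ann. of Math. {\bf 77} (1963), 563--626.

\bibitem[Ko2]{Ko2} K.~Kodaira, {\em On the structure of compact
complex analytic surfaces I}, Amer. J. Math. {\bf 86} (1964),
751--798.

\bibitem[Mi]{Mi} R.~Miranda, {\em Persson's list of singular fibers
for a rational elliptic surface}, Math. Z. {\bf 205} (1990),
191--211.

\bibitem[Mo]{Mo} B.~Moishezon, {\em Complex surfaces and connected
sums of complex projective planes}, Lecture Notes in Math. {\bf 603},
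Springer, 1977.

\bibitem[Na]{Na} I.~Naruki, {\em On confluence of singular fibers in
elliptic fibrations}, Publ. Res. Inst. Math. Sci. {\bf 23} (1987),
409--431.

\bibitem[Ok]{Ok} T.~Okuda, {\em Singular fibers in barking families
of degenerations of elliptic curves}, arXiv:1205.1592.

\bibitem[Pe]{Pe} U.~Persson, {\em Configurations of Kodaira fibers on
rational elliptic surfaces}, Math. Z. {\bf 205} (1990), 1--47.

\bibitem[SS]{SS} M.~Sch\"utt and T.~Shioda, {\em Elliptic surfaces},
arXiv:0907.0298.

\bibitem[Tj]{Tj} G.~N.~Tjurina, {\em Resolution of singularities of
flat deformations of double rational points}, Funct. Anal. Appl.
{\bf 4} (1970), 68--73.

\bibitem[Wi]{Wi} M.~Wintraecken, {\em Confluence of singular fibers
on rational elliptic surfaces}, master's thesis, Utrecht University.

\end{thebibliography}

\end{document}
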